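\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[british]{babel}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathscr O}
\newcommand{\FF}{\mathscr F}
\newcommand{\TT}{\mathscr T}
\newcommand{\TA}{T\mathscr A_e}
\newcommand{\mm}{\mathfrak m}
\newcommand{\nS}{\mathsf S}
\newcommand{\nW}{\mathsf W}
\newcommand{\nK}{\mathsf K}
\newcommand{\nT}{\mathsf T}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Fitt}{Fitt}

\title{Frontal Surfaces of Arbitrary Corank}
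\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study multi-germs of frontal surfaces with no restriction on the corank of the map or of its Legendrian lift. Such a germ has finite frontal codimension exactly when its cuspidal and transverse double point curves are reduced. Its deformations can be obstructed, but we show that the miniversal base is always a normal complete intersection. We count the singularities and the vanishing cycles of a stable perturbation. Finally, we prove that the dimension of the base is at most the frontal Milnor number, with equality if and only if the germ is quasihomogeneous. An example shows that the inequality fails if codimension is measured by a vector space instead.
\end{abstract}

\maketitle

\section{Introduction}
The subject of this paper is the local theory of holomorphic frontals $f\colon(\CC^2,S)\to(\CC^3,0)$, that is, of parametrised surfaces whose tangent plane extends holomorphically across the singular points. The map together with its tangent plane is the Legendrian lift of $f$. The corank of this lift is called the integral corank, and wave fronts are the frontals of integral corank zero.

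Mu\~noz-Cabello, Nu\~no-Ballesteros and Oset Sinha \cite{MNO1} studied frontal surfaces of corank one. They split the double point curve into a cuspidal part and a transverse part, characterised finite frontal codimension by means of these curves, and gave formulas in the style of Marar and Mond \cite{MM} for the invariants of a stable perturbation. They also conjectured that the frontal Milnor number $\mu_\FF(f)$ is at least the frontal codimension, with equality exactly for quasihomogeneous germs. They later proved the inequality, with equality in the quasihomogeneous case, for plane curves \cite{MNO2} and for wave fronts in the nice dimensions \cite{MNO3}. The model is Mond's conjecture for $\mathscr A$-finite germs, proved for surfaces in \cite{dJvS,Mond}; see \cite{Rim} for recent progress in dimension three.

The deformation theory in \cite{MNO1,MNO2,MNO3} rests on work of Ishikawa \cite{Ish} and needs integral corank at most one. In integral corank two, deformations are obstructed and the velocities of frontal unfoldings need not form a vector space. Our aim is to treat all frontal surfaces, including these.

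In Section 3 we describe the space $T^1(f)$ of first order deformations and a space $T^2(f)$ of obstructions. In Section 4 we extend the splitting of the double point space to every corank and every dimension. For surfaces, we deduce that $T^1(f)$ is finite dimensional if and only if the two resulting curves are reduced (Theorem \ref{thm:criterion}).

In Section 5 we prove that the base $B$ of the miniversal frontal deformation is a normal complete intersection of dimension $\dim T^1(f)-\dim T^2(f)$ (Theorem \ref{thm:base}). The main step is a dimension estimate obtained from the punctual Hilbert scheme of the plane. It also supplies the stabilisations needed to define $\mu_\FF(f)$; their existence is a holomorphic frontal counterpart of the density of open umbrellas conjectured by Givental \cite{Giv}.

Finally, in Section 6 we compute the invariants of a stable perturbation in any corank (Theorem \ref{thm:counts}) and prove our main result, Theorem \ref{thm:main}: \emph{every frontal surface of finite codimension satisfies}
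\[
\mu_\FF(f)\ge\dim B,
\]
\emph{with equality if and only if it is quasihomogeneous.} In integral corank at most one, $\dim B$ is the frontal codimension of \cite{MNO1,MNO2}, so this is the conjecture of \cite{MNO1} for surfaces, including its ``only if'' part. In integral corank two it matters that we use $\dim B$. We exhibit a weighted homogeneous surface for which the velocities of frontal unfoldings span a space of dimension $\mu_\FF(f)+1$ modulo the trivial ones. Apart from Theorem \ref{thm:factor}, we make no claim in higher dimensions.

\section{Preliminaries}
Our general reference is \cite{MNB}. We write $\OO_n$ for the ring of germs on the source $(\CC^n,S)$, $\mm$ for its Jacobson radical, $\Omega^k$ for the module of $k$-forms on the source and $\OO_{n+1}$ for the local ring of the target. All maps are holomorphic and generically immersive.

A germ $f\colon(\CC^n,S)\to(\CC^{n+1},0)$ is \textbf{frontal} if, in general linear coordinates $y_1,\dots,y_{n+1}$ on the target, it has the form $f=(\varphi,z)$ with $\varphi=(\varphi_1,\dots,\varphi_n)$ and
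\begin{equation}\label{eq:frontal}
dz=p\cdot d\varphi=p_1\,d\varphi_1+\dots+p_n\,d\varphi_n
\end{equation}
for some $p_i\in\OO_n$. We write $\delta$ for the Jacobian determinant of $\varphi$. It generates the ideal of maximal minors of $df$. The \textbf{integral corank} of $f$ is the corank of $\ell=(\varphi,p)$. By \eqref{eq:frontal}, $f$ and $\varphi$ have the same corank, and $f$ is finite if and only if $\varphi$ is. For $n=2$, the corank two points of a finite frontal are isolated, since a curve of such points would be contracted.

A \textbf{frontal deformation} of $f$ over an analytic germ, possibly non-reduced, is a deformation of $(\varphi,z,p)$ satisfying \eqref{eq:frontal}, where $d$ is taken in the source variables only. Over a smooth base this is a frontal unfolding in the sense of \cite{MNO1,MNO2}. Two deformations are equivalent if they differ by deformations of the identity of the source and of the target.

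We call a multi-germ of surface \textbf{standard} if it is $\mathscr A$-equivalent to one of the following: an embedding, a transverse double or triple point, the cuspidal edge $(x,y^2,y^3)$, the swallowtail $(x,y^3+3xy,y^4+2xy^2)$, the folded Whitney umbrella $(x,y^2,xy^3)$, or a cuspidal double point (a cuspidal edge and a plane transverse to the edge). These are the stable frontal surfaces of corank at most one \cite{MNO1,MNO2}. All of them are \textbf{quasihomogeneous}: in suitable coordinates their branches are weighted homogeneous with positive weights, those of the target being common to all branches. A \textbf{stabilisation} of $f$ is a one-parameter frontal deformation $(f_t)$ with only standard multi-germs for $t\ne0$.

We shall use the following results. In the first two, $f\colon(\CC^n,S)\to(\CC^{n+1},0)$ is finite and generically one-to-one, and $g$ is a reduced equation of its image $X$.

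\begin{enumerate}
\item[(P)] (Piene \cite{Piene}.) There is a generator $\lambda\in\OO_n$ of the conductor of $\OO_X\subset\OO_n$ such that $dg\circ f$ is $\lambda$ times the vector of signed maximal minors of $df$. For a frontal this reads
\begin{equation}\label{eq:piene}
dg\circ f=\lambda\delta\,(-p_1,\dots,-p_n,1).
\end{equation}
\item[(MP)] (Mond and Pellikaan \cite{MP}; see also \cite[Chapter 11]{MNB}.) Let $\Fitt_2(f)$ be the second Fitting ideal of $\OO_n$ over $\OO_{n+1}$, which defines the set of points whose fibre has length at least $3$. If it has height $3$, then $\OO_{n+1}/\Fitt_2(f)$ is Cohen--Macaulay.
\item[(D)] (\cite[\S A2.6]{Eis}.) If the ideal of maximal minors of an $m\times(m+c-1)$ matrix over a regular local ring has height $c$, then the quotient by this ideal and the cokernel of the matrix are Cohen--Macaulay of codimension $c$.
\item[(B)] (Brian\c con \cite{Bri}.) The ideals of colength $j$ in $\CC\{x,y\}$ form a variety of dimension $j-1$.
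\end{enumerate}

\section{Infinitesimal frontal deformations}
Let $f\colon(\CC^2,S)\to(\CC^3,0)$ be frontal. Given $\xi=(\xi',\xi'')\in\theta(f)=\OO_2^2\oplus\OO_2$, set $h=\xi''-p\cdot\xi'$. The pair $(f+\varepsilon\xi,p+\varepsilon\dot p)$ satisfies \eqref{eq:frontal} modulo $\varepsilon^2$ if and only if
\begin{equation}\label{eq:first}
dh=\dot p\cdot d\varphi-\xi'\cdot dp .
\end{equation}
Let $\FF^1(f)$ be the $\OO_3$-module of those $\xi$ for which such a $\dot p$ exists.

\begin{definition}
We set $\Omega_\ell=\Omega^1/\OO_2\{d\varphi_1,d\varphi_2,dp_1,dp_2\}$ and
\[
T^1(f)=\FF^1(f)/\TA f,\qquad T^2(f)=\Omega_\ell/d\OO_2 .
\]
We say that $f$ is \textbf{$\FF$-finite} if $\dim T^1(f)<\infty$.
\end{definition}

The set $\FF(f)$ of velocities of one-parameter frontal unfoldings lies between $\TA f$ and $\FF^1(f)$. In integral corank at most one it equals $\FF^1(f)$, and $f$ is stable if and only if $T^1(f)=0$ \cite{Ish,MNO2}. So our definition extends that of \cite{MNO1}.

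The space $T^2(f)$ contains the obstructions. Let $A'\to A$ be a small extension of Artinian algebras with kernel $\CC\varepsilon$, and lift a frontal deformation over $A$ arbitrarily to $A'$. Then $dz-p\cdot d\varphi=\varepsilon\beta$ with $\beta\in\Omega^1$, and changing the lift adds $dh+\xi'\cdot dp-\dot p\cdot d\varphi$ to $\beta$. Hence a frontal lift exists if and only if $\beta$ vanishes in $T^2(f)$.

Exterior differentiation identifies $T^2(f)$ with $\Omega^2/\sum_i d\OO_2\wedge d\ell_i$. On a branch where some $\ell_i$ is a coordinate, this quotient is zero. On a branch where $d\ell$ vanishes at the base point, evaluation at that point is a non-zero linear form on it. Thus \emph{$T^2(f)=0$ if and only if $f$ has integral corank at most one.}

The map $d\colon\OO_2\to\Omega_\ell$ is $\OO_3$-linear. Let $R$ be its kernel and let $P=\OO_3\{1,p_1,p_2\}\subset R$. By \eqref{eq:first}, the map $\xi\mapsto h$ sends $\FF^1(f)$ onto $R$. It sends $\TA f$ onto $P$, so $R/P$ is a quotient of $T^1(f)$.

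\begin{proposition}\label{prop:sequence}
Suppose that $\ell$ is an immersion outside $S$. Then there is an exact sequence
\[
0\to T^1(f)\to\OO_2/P\xrightarrow{\ d\ }\Omega_\ell\to T^2(f)\to0,
\]
and the total length of $\Omega_\ell$ is conserved in every frontal deformation.
\end{proposition}

\begin{proof}
Since $\sum dp_i\wedge d\varphi_i=0$, we have a complex
\[
0\to\theta_2\xrightarrow{\ d\ell\ }\OO_2^4\longrightarrow\Omega^1,
\qquad(\xi',\dot p)\mapsto\dot p\cdot d\varphi-\xi'\cdot dp,
\]
with cokernel $\Omega_\ell$. Outside $S$ the image of $d\ell$ is a Lagrangian plane, so all the homology has finite length. The first map is therefore injective, its cokernel has positive depth, and the complex is a resolution of $\Omega_\ell$.

If $h=0$ in \eqref{eq:first}, then $(\xi',\dot p)\in d\ell(\theta_2)$ and so $\xi\in tf(\theta_2)$. Hence $T^1(f)=R/P$, which gives the sequence. The resolution extends as a complex over any frontal deformation, so the relative $\Omega_\ell$ is flat over the base.
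\end{proof}

\section{Cuspidal and double point curves}
In corank one, the following theorem is proved in \cite[\S4]{MNO1}, and we keep the idea of reducing it to plane curves. Using \eqref{eq:piene} in place of divided differences removes the need for a normal form.

\begin{theorem}\label{thm:factor}
Let $f\colon(\CC^n,S)\to(\CC^{n+1},0)$ be a finite, generically one-to-one frontal. Then $\lambda=\delta^2\tau$ for some $\tau\in\OO_n$.
\end{theorem}

\begin{proof}
Let $\Gamma$ be an irreducible hypersurface of the source and $y$ a general point of $f(\Gamma)$. Since $\varphi$ is finite, some $n-1$ of $y_1,\dots,y_n$ are local coordinates on $f(\Gamma)$ at $y$. Their pull-backs are local coordinates on $f^{-1}(f(\Gamma))$ at each point of $f^{-1}(y)$. Fixing their values, we obtain a multi-germ of plane curve with branches $\gamma_1,\dots,\gamma_e$, where the source of $\gamma_1$ is transverse to $\Gamma$.

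As $y$ is general, $\lambda\delta$ does not vanish identically on any branch. By \eqref{eq:piene}, $g$ restricts to a reduced equation of this curve and $\lambda$ to a generator of its conductor. If $\gamma_1$ has multiplicity $a$, it follows that
\begin{equation}\label{eq:orders}
\ord_\Gamma\delta=a-1,\qquad
\ord_\Gamma\lambda=\mu(\gamma_1)+\sum_{j>1}(\gamma_1\cdot\gamma_j).
\end{equation}
Since $\mu(\gamma_1)\ge a(a-1)\ge2(a-1)$, the function $\lambda/\delta^2$ has no pole along $\Gamma$.
\end{proof}

\begin{definition}
For $n=2$, the \textbf{cuspidal curve} is $C(f)=V(\delta)$ and the \textbf{transverse double point curve} is $D_+(f)=V(\tau)$.
\end{definition}

\begin{theorem}\label{thm:criterion}
For a frontal $f\colon(\CC^2,S)\to(\CC^3,0)$, the following are equivalent:
\begin{enumerate}
\item $f$ is $\FF$-finite;
\item $f$ is finite and generically one-to-one, and $\delta\tau$ is reduced;
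\item $f$ is finite and generically one-to-one, and $C(f)$ and $D_+(f)$ are reduced;
\item $f$ is finite, and its only singularities outside the origin are cuspidal edges and transverse double points.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). Then $R/P$ has finite dimension, so $R$ is finite over $\OO_3$. Since $\delta\,\Omega^1\subset\OO_2\,d\varphi$, the module $R$ contains $\delta^2\OO_2\cong\OO_2$, and hence $f$ is finite. At a general point of a component of $X$ covered $e$ times, $R$ has rank $e$ and $P$ has rank one. Thus $e=1$. Now $T^1(f)$ is the stalk of a coherent sheaf on the target, which must vanish outside the origin. There $f$ has corank at most one and is stable, hence standard. For the standard germs $\delta\tau$ is reduced, and (2) follows.

Clearly (2) implies (3). Assume (3) and apply \eqref{eq:orders} to a component $\Gamma$ of $V(\lambda)$. We have $a\le2$. If $a=2$, then $\mu(\gamma_1)$ is even and each $(\gamma_1\cdot\gamma_j)$ is at least $2$, so $\ord_\Gamma\tau\le1$ forces the slice to be a single ordinary cusp. If $a=1$, it forces the slice to be a node. A frontal unfolding of a cusp or of a node is trivial, and $f$ is an embedding outside $V(\lambda)$. This gives (4).

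Under (4), the sheaf $T^1$ is supported at the origin, so (1) holds.
\end{proof}

\section{Miniversal deformation of a frontal surface}
A frontal deformation is \textbf{formally versal} if it induces a smooth morphism to the functor of equivalence classes of frontal deformations over Artinian algebras. It is \textbf{formally miniversal} if, in addition, the tangent space of its base maps bijectively to $T^1(f)$ \cite{Sch}. This section is devoted to the next theorem.

\begin{theorem}\label{thm:base}
An $\FF$-finite frontal $f\colon(\CC^2,S)\to(\CC^3,0)$ has a formally miniversal frontal deformation over an analytic germ $B$. The germ $B$ is a normal complete intersection with
\[
\dim B=\dim T^1(f)-\dim T^2(f),
\]
and it is smooth if and only if $f$ has integral corank at most one. Moreover, $f$ admits a stabilisation.
\end{theorem}

\begin{definition}\label{def:codim}
The \textbf{frontal codimension} of $f$ is $\codim_\FF(f)=\dim B$.
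\end{definition}

In integral corank at most one this is $\dim\FF(f)/\TA f$, as in \cite{MNO1,MNO2}. The last assertion of the theorem shows that an $\FF$-finite stable frontal surface is standard, so our stabilisations are the same as those of \cite{MNO1}.

\subsection{A finite dimensional family}
We exploit the fact that \eqref{eq:frontal} is linear once $\varphi$ is fixed. Let $R(\varphi)$ and $\TT(\varphi)$ be the kernel and cokernel of the $\CC\{\varphi\}$-linear map
\[
d\colon\OO_2\to\Omega^1/\OO_2\,d\varphi .
\]
The first is Ishikawa's ramification module. As in Section 3,
\begin{equation}\label{eq:T}
\TT(\varphi)\cong\Omega^2/(d\OO_2\wedge d\varphi_1+d\OO_2\wedge d\varphi_2),
\end{equation}
and the points contributing to the corresponding sheaf are exactly those of corank two. So $k=\dim\TT(\varphi)$ is finite. We fix forms $\beta_1,\dots,\beta_k\in\Omega^1$ giving a basis.

Let $U$ be the space of pairs of polynomials of degree at most $N$, one pair for each branch, and put $\varphi_u=\varphi+u$ for $u\in U$. The integer $N$ is large; each of the lower bounds required below depends only on $f$. The relative module $\Omega^1/\OO\,d\varphi_u$ is flat over $\OO_U$, because $\delta\ne0$. By the preparation theorem, its quotient $\TT$ by the exact forms is generated over $\OO_U$ by the $\beta_i$. Hence the map
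\[
\OO_{\CC^2\times U}\oplus\OO_U^k\to\Omega^1/\OO\,d\varphi_u,\qquad(h,c)\mapsto dh-c\cdot\beta,
\]
is onto. By flatness, its kernel maps onto the kernel at $u=0$, which is $R(\varphi)\oplus0$. We choose elements $(h_j,c_j)$, $1\le j\le M$, of the kernel such that:
\begin{enumerate}
\item[(a)] the $k\times M$ matrix $c(u)$ with columns $c_j$ is a presentation of $\TT$ over $\OO_U$;
\item[(b)] at $u=0$ we have $h_1=z$, and the $h_j$ span $R(\varphi)$ modulo $R(\varphi)\cap P$;
\item[(c)] the list includes the pairs $(\varphi_{u,1}^i\varphi_{u,2}^jh,0)$ with $i+j\le11$, where $h$ runs through generators of the relative $R(\varphi_u)$ over $\CC\{\varphi_u,u\}$.
\end{enumerate}
Let $Z$ be the germ at $u=0$, $s=(1,0,\dots,0)$ of the space
\[
\{(u,s)\in U\times\CC^M: c(u)s=0\}.
\]
Then $f_{u,s}=(\varphi_u,\sum s_jh_j)$ is a frontal deformation of $f$ over $Z$.

\begin{lemma}\label{lem:versal}
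This deformation is formally versal, and the Jacobian matrix of the $k$ equations of $Z$ has rank $k-\dim T^2(f)$ at the base point.
\end{lemma}

\begin{proof}
We have $c(0)=0$, since the $\beta_i$ form a basis. So the Jacobian matrix is the derivative of $c_1$ at $0$. Differentiating $dh_1-p_u\cdot d\varphi_u=c_1\cdot\beta$ shows that this derivative is
\[
U\to\TT(\varphi),\qquad\xi'\mapsto\xi'\cdot dp .
\]
For large $N$, the module $\mm^{N}\Omega^1$ vanishes in $\TT(\varphi)$, so the cokernel is $T^2(f)$. This gives the rank. It also identifies the obstruction to lifting a point of $Z$ along a small extension with the obstruction to lifting the induced deformation.

Next, we show that the Zariski tangent space of $Z$ maps onto $T^1(f)$. By \eqref{eq:first}, the projection $\xi\mapsto\xi'$ sends $\FF^1(f)$ onto the kernel of $\OO_2^2\to\TT(\varphi)$, $\xi'\mapsto\xi'\cdot dp$. So it sends $\TA f$ onto an $\OO_3$-submodule of finite codimension, which contains $\mm^{N+1}\OO_2^2$ for large $N$. Every class in $T^1(f)$ thus has a representative with $\xi'\in U$, and then $(\xi',0)$ is tangent to $Z$. Subtracting its image leaves a field $(0,h)$ with $h\in R(\varphi)$, which is accounted for by (b) and Proposition \ref{prop:sequence}.

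Finally, take an $A$-point of $Z$ and a lift of its deformation class to a small extension $A'$. Coordinate changes lift, so the deformation itself lifts, and hence so does the point. The two lifted deformations differ by an element of $\FF^1(f)$, which can be absorbed by a tangent vector of $Z$ and an element of $\TA f$.
\end{proof}

\subsection{A dimension estimate}
Let $\vartheta$ be a linear form on the germs of $2$-forms at one point of $\CC^2$. We say that it has \textbf{order} $m$ if it vanishes on $\mm^{m+1}\Omega^2$ but not on $\mm^m\Omega^2$. Its \textbf{rank} is the rank of the skew form $(a,b)\mapsto\vartheta(da\wedge db)$ on $\CC\{x,y\}$.

\begin{lemma}\label{lem:hilb}
The set of linear forms of order $m$ and rank $\rho$ has dimension at most $2\rho-3$, and at most $2\rho-4$ if $m\ge1$.
\end{lemma}

\begin{proof}
Write $\vartheta(a)$ for $\vartheta(a\,dx\wedge dy)$ and $\{a,b\}=a_xb_y-a_yb_x$. Our set is covered by finitely many open subsets, on each of which $\vartheta(x^m)\neq0$ in suitable linear coordinates. We work on one of them. For $t\in\CC$,
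\[
\{e^{tx}a,e^{-tx}b\}=\{a,b\}+t\,(ab)_y .
\]
Multiplication by a unit is invertible, so the bilinear form $\vartheta(\{a,b\})+t\,\vartheta((ab)_y)$ has rank $\rho$ for every $t$. Put $\vartheta'(a)=\vartheta(a_y)$. Dividing by $t$ and letting $t\to\infty$, we find that the symmetric form $\vartheta'(ab)$ has rank $j\le\rho$. Its kernel is an ideal $\mathfrak a$ of colength $j$.

The form $\vartheta'$ on $\CC\{x,y\}/\mathfrak a$ determines $\vartheta$. It vanishes on $1,x,\dots,x^m$. These are independent modulo $\mathfrak a$, because $\vartheta'(x^my)\ne0$ gives $x^m\notin\mathfrak a$. By (B), the pairs $(\mathfrak a,\vartheta')$ depend on at most
\[
(j-1)+(j-m-1)\le2\rho-m-2
\]
parameters. This settles the case $m\ge2$.

If $m=1$, then $xy\notin\mathfrak a$, so $j\ge3$ and the even number $\rho$ is at least $4$, while the set has dimension at most $3$. If $m=0$, then $\rho=2$ and the set has dimension $1$.
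\end{proof}

We now take small representatives. The fibre of $\TT$ at $u$ is the direct sum of the spaces \eqref{eq:T} over the corank two points of $\varphi_u$. Let $U_\kappa$ be the set where this fibre has dimension $\kappa$.

\begin{lemma}\label{lem:strata}
We have $\dim U_1\le\dim U-2$, and $\dim U_\kappa\le\dim U-\kappa-2$ for $\kappa\ge2$.
\end{lemma}

\begin{proof}
A non-zero linear form on the fibre at $u$ is a collection $\vartheta$ of non-zero forms $\vartheta_1,\dots,\vartheta_e$ at distinct points. Since the fibre has length at most $k$ over the target of $\varphi_u$, we have $e\le k$ and the orders are at most $k\deg\varphi$. For large $N$, the elements of $U$ realise arbitrary jets of order $k\deg\varphi+1$ at any $k$ points.

Let $\rho_i$ be the rank of $\vartheta_i$. By \eqref{eq:T}, both components of $\varphi_u$ must lie in the kernel of the skew form of each $\vartheta_i$. For fixed $\vartheta$, these are $2\sum\rho_i$ independent affine conditions on $u$. By Lemma \ref{lem:hilb}, the form $\vartheta_i$ and its base point depend on at most $2\rho_i-1$ parameters, and on at most $2\rho_i-2$ if the order is positive.

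So the pairs $(u,\vartheta)$ form a set of dimension at most $\dim U-1$. This improves to $\dim U-2$ if we omit the multiples of evaluation at a single point. Over a point of $U_\kappa$ the forms $\vartheta$ fill a space of dimension $\kappa$, in which the omitted ones lie on finitely many lines. Both bounds follow.
\end{proof}

\begin{proposition}\label{prop:normal}
The germ $Z$ is a normal complete intersection of codimension $k$ in $U\times\CC^M$, and its part over $U_0$ is dense.
\end{proposition}

\begin{proof}
Every component of $Z$ has dimension at least $d=\dim U+M-k$. By (a), the fibre of $Z$ over a point of $U_\kappa$ is linear of dimension $M-k+\kappa$. Over $U_0$, the space $Z$ is therefore smooth of dimension $d$. By Lemma \ref{lem:strata}, its part over $U_1$ has dimension at most $d-1$, and the rest has dimension at most $d-2$. This proves everything except normality. By Serre's criterion, it remains to show that the singular points of $Z$ over $U_1$ form a set of dimension at most $d-2$.

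For $u\in U_1$, the map $\varphi_u$ has just one point of corank two, and evaluation $\vartheta$ at that point spans the dual of the fibre. Outside a set of codimension $3$ in $U$, which we may ignore, affine changes of coordinates give $\varphi_u$ the $2$-jet $(x^2,y^2)$ at that point. Near such a $u$, row and column operations on $c$ turn $Z$ into a hypersurface $\sum s_j'c_j'=0$, where $\TT\cong\OO_U/(c'_j)$. It is enough to show that some $c_j'$ has non-zero differential at $u$, for then the singular points over $u$ lie in a proper subspace of the fibre.

Suppose not. Then $\TT$ is free over $\CC[\varepsilon]/(\varepsilon^2)$ along every direction $\xi'\in U$. So $\vartheta$ extends to a form $\vartheta+\varepsilon\vartheta_1$ of finite order which kills $\sum dq_i\wedge d(\varphi_{u,i}+\varepsilon\xi'_i)$ for all $q=(q_1,q_2)$. Consequently, even for formal $q$,
\[
\sum dq_i\wedge d\varphi_{u,i}=0\quad\Longrightarrow\quad\vartheta\Big(\sum dq_i\wedge d\xi'_i\Big)=0 .
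\]
The leading part of the equation on the left is $2y\,\partial_xq_2-2x\,\partial_yq_1$. This operator is onto in each positive degree and kills $(x,0)$. Hence there is a formal solution $q$ with linear part $(x,0)$. Taking $\xi'=(y,0)$ gives $\vartheta(dx\wedge dy)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:generic}
Outside a proper analytic subset of $Z$, all multi-germs of $f_{u,s}$ are standard.
\end{lemma}

\begin{proof}
Over $U_0$ the map $f_{u,s}$ has corank at most one. The relative version of $\OO_2/P$ is finite over $Z$, and by Proposition \ref{prop:sequence} its fibre at such a point has dimension $\dim\Omega_\ell+\sum_y\dim T^1(f_{u,s},y)$. So non-standard germs occur over $U_0$ exactly where this fibre has dimension greater than $\dim\Omega_\ell$. This is an analytic condition on $Z$, and it suffices to see that it is nowhere dense.

Over $U_0$ the space $Z$ is a vector bundle, so we may fix a general $u$. For large $N$, the map $\varphi_u$ is then stable, with only folds, cusps and transverse pairs of folds. Near a singular point write $\varphi_u=(x,w(x,y))$. The elements of $R(\varphi_u)$ are the functions $a(x)+\int_0^yb\,w_y\,dy$ with $a$ and $b$ arbitrary, and adding one of them to $z$ adds $b$ to $p_2$.

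Over $U_0$ the formation of $R(\varphi_u)$ commutes with specialisation, since $d$ maps onto a flat module. Polynomials of degree $11$ realise any $2$-jets at four points. So by (c), given up to four distinct points, we can vary independently the values of $z$ at all of them and those of $\partial_yp_2$ at the singular ones. By Sard's theorem, the following holds for general $s$.
\begin{itemize}
\item The function $\partial_yp_2$ is non-zero at the cusps and at the pairs of folds, and has simple zeros on the fold curve. So each singular branch is a swallowtail, a cuspidal edge or a folded Whitney umbrella.
\item On each manifold of pairs, triples or quadruples of points in given strata of $\varphi_u$ with a common image, the differences of the values of $z$ vanish transversally, and they do not vanish if one of the points is an umbrella. So the strata of different branches meet in general position.
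\end{itemize}
These conditions say that all multi-germs are standard.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:base}]
The deformation functor is the quotient of a functor preserving fibre products by a smooth group functor, and its tangent space $T^1(f)$ is finite dimensional. So it has a hull $H$ \cite{Sch}. By Lemma \ref{lem:versal}, $\widehat\OO_Z\cong H[[t_1,\dots,t_e]]$ for some $e$. Cutting $Z$ by convergent functions with the same linear parts as the $t_i$ gives a formally miniversal deformation over a germ $B$ with $\widehat\OO_B\cong H$.

By Proposition \ref{prop:normal}, $B$ is a normal complete intersection. The difference between embedding dimension and dimension is the same for $B$ as for $Z$, and by Lemma \ref{lem:versal} it equals $\dim T^2(f)$. This gives $\dim B$ and the criterion for smoothness. Any arc in $Z$ through the base point which is not contained in the subset of Lemma \ref{lem:generic} is a stabilisation.
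\end{proof}

\section{Vanishing homology in any corank}
From now on, $f\colon(\CC^2,S)\to(\CC^3,0)$ is an $\FF$-finite frontal with $r$ branches and $F=(f_t,t)$ is a stabilisation. Let $G(y,t)=g_t(y)$ be a reduced equation of the image of $F$, with $g_0=g$. Let $X_t$ be the image of $f_t$ in a Milnor ball for $X$.

The family is locally trivial near the boundary of the ball. By a theorem of Siersma \cite[Theorem 2.3]{Sie}, applied as in \cite{Mond,MNO3}, the space $X_t$ is homotopy equivalent to a wedge of $2$-spheres for small $t\ne0$. Their number, the \textbf{frontal Milnor number}, is
\begin{equation}\label{eq:siersma}
\mu_\FF(f)=\sum_{y\notin X_t}\mu(g_t,y).
\end{equation}

\subsection{Formulas of Marar--Mond type}
Let $\nS$, $\nW$, $\nK$ and $\nT$ be the numbers of swallowtails, folded Whitney umbrellas, cuspidal double points and triple points of $f_t$. Let $\mu(D_+)$ be the sum of the Milnor numbers of $\tau$ at the points of $S$, with the convention that a unit has Milnor number $1$.

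\begin{theorem}\label{thm:counts}
For every stabilisation of $f$,
\begin{align*}
\dim\frac{\OO_2}{(\delta,\{\delta,\varphi_1\},\{\delta,\varphi_2\})}&=\nS,&
\dim\Omega_\ell&=\nW,\\
\dim\frac{\OO_2}{(\delta,\tau)}&=2\nS+\nK+\nW,&
\dim\frac{\OO_3}{\Fitt_2(f)}&=\nS+\nK+\nT,
\end{align*}
and
\begin{equation}\label{eq:mu}
\mu_\FF(f)=\tfrac12\big(\mu(D_+)+\nS+\nW+r\big)-\nK-2\nT-1 .
\end{equation}
In particular, these five numbers depend only on $f$.
\end{theorem}

The first identity is the formula of Gaffney and Mond \cite{GM} for the cusps of $\varphi$. The third and fourth are given in \cite{MNO1} for mono-germs of corank one.

\begin{proof}
The four modules have finite length by Theorem \ref{thm:criterion}, and each length is conserved along $F$. The first ideal consists of the maximal minors of the Jacobian matrix of $(\varphi,\delta)$, so (D) applies. For the second module we use Proposition \ref{prop:sequence}. The third is a complete intersection, and $\tau$ extends over $F$ by Theorem \ref{thm:factor}. For the fourth we use (MP). The identities now follow from the values on the normal forms, listed in Table \ref{table}.

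\begin{table}[ht]
\centering
\begin{tabular}{l|cccc|cc}
\hline
Singularity&\multicolumn{4}{c|}{The four lengths}&$\mu(D_+)$&Preimages\\
\hline\hline
Swallowtail&1&0&2&1&0&1\\
Folded Whitney umbrella&0&1&1&0&0&1\\
Cuspidal double point&0&0&1&1&2&2\\
Triple point&0&0&0&1&3&3
\end{tabular}
\caption{Contributions of the isolated standard singularities.}\label{table}
\end{table}

Write $D_t=D_+(f_t)$. It is a deformation of the plane curve $D_+(f)$, so
\[
\chi(D_t)=r-\mu(D_+)+2\nK+3\nT .
\]
The map $D_t\to f_t(D_t)$ is two-to-one except over the points in the table, so
\[
\chi(D_t)-2\chi(f_t(D_t))=\nT-\nS-\nW .
\]
The source of $f_t$ has $r$ contractible components, and $f_t$ identifies no points outside $D_t$. Hence $1+\mu_\FF(f)=r-\chi(D_t)+\chi(f_t(D_t))$, which gives \eqref{eq:mu}.
\end{proof}

\begin{remark}
For $r=1$, formula \eqref{eq:mu} differs from the one printed in the May 2022 version of \cite{MNO1}. For $(x,y^2,y^5+x^{k+1}y^3)$ we have $\mu(D_+)=k$ and $\nW=k+1$. Here \eqref{eq:mu} gives $k$, while the printed expression gives $-k$.
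\end{remark}

\subsection{The frontal Mond conjecture for surfaces}
Let $J(g)$ be the Jacobian ideal of $g$ and put $E(g)=(J(g)+(g))/J(g)$.

\begin{theorem}\label{thm:main}
For every $\FF$-finite frontal $f\colon(\CC^2,S)\to(\CC^3,0)$,
\begin{equation}\label{eq:main}
\mu_\FF(f)=\codim_\FF(f)+\dim E(g).
\end{equation}
Hence $\mu_\FF(f)\ge\codim_\FF(f)$, and equality holds if and only if $f$ is quasihomogeneous.
\end{theorem}

We first deal with the case of equality. As in Saito's theorem on isolated hypersurface singularities \cite{Sai}, the starting point is the Jordan decomposition of a vector field.

\begin{proposition}\label{prop:saito}
We have $g\in J(g)$ if and only if $f$ is quasihomogeneous.
\end{proposition}

\begin{proof}
If $f$ is quasihomogeneous, the Euler field multiplies $g$ by a unit. Conversely, let $\eta$ be a vector field with $\eta(g)=g$. If $\eta(0)\ne0$, then $X$ is the product of a curve and a line, and $f$ is standard by Theorem \ref{thm:criterion}. So assume $\eta(0)=0$.

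The field $\eta$ lifts to the normalisation \cite{Sei}, and the lift vanishes on $S$ because $f$ is finite. The semisimple parts of the two fields are again related by $f$. Diagonalise them in formal coordinates, and apply to the eigenvalues a $\mathbb Q$-linear map $\CC\to\mathbb Q$ fixing $1$. This gives rational weights for which every branch of $f$ is homogeneous and $g$ has degree $1$.

It suffices to show that $X$ is formally isomorphic to a surface which is weighted homogeneous with positive weights. The isomorphism can then be made convergent \cite{Art}, and the grading passes to the normalisation. If the target weights are all positive, we are done.

Otherwise, say that two weights have the same \emph{type} if both are positive or neither is. Both types occur in the target, since $g$ has degree $1$. Number the coordinates so that $y_2,y_3$ have one type and $y_1$ the other. Let $\Lambda$ be the $y_1$-axis and $\Pi$ the plane $y_1=0$. We use two facts about non-zero homogeneous series:
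\begin{enumerate}
\item[(i)] if the variables have one type and there is no constant term, then the degree has that type;
\item[(ii)] a series in two variables of different types is a monomial times a unit of degree $0$, because the monomials of given degree are totally ordered by divisibility.
\end{enumerate}
Note also that $\delta\tau$ remains reduced, and $\Fitt_2(f)$ of finite colength, after completion.

By (i), a branch whose two source weights have the same type has image $\Pi$. On any other branch, let $u$ be the coordinate with the type of $y_1$ and $v$ the other one. By (i), $v$ divides the last two components. By (ii) and finiteness, after absorbing units and possibly exchanging $y_2$ and $y_3$, the branch is
\[
(u^a,v^b,h),\qquad h=0\ \text{ or }\ h=u^iv^j\cdot\text{unit},
\]
where $j\ge b$ if $i=0$. In fact $j\ge b$ always. Otherwise the minor $u^{a-1}h_v$ would have strictly the least order in $v$, so it would generate the principal ideal of minors; but it does not divide $u^{a-1}v^{b-1}$.

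The fibre of this branch over the generic point of $\Lambda$ therefore has length $ab$. Since $\Fitt_2(f)$ has finite colength, these lengths add up to at most $2$. There are three cases.

\emph{There are at most two such branches, and they are immersed.} They contain $\Lambda$. Unless there are two and they are tangent, $X$ has normal crossings. If they are tangent, they are graphs over the same coordinate plane, and their difference is homogeneous, singular and reduced. By (ii) it is $y_1y_2$ times a unit. Then $\Pi$ is not a branch, since $\tau$ is reduced, and $X\cong V(y_3(y_3-y_1y_2))$.

\emph{There is one such branch, with $(a,b)=(1,2)$.} Remove the part of $h$ which is even in $v$ and apply (ii) to the rest. By a change of $y_3$, the branch becomes $(u,v^2,u^iv^j)$ with $j\ge3$ odd. On it $\tau=u^iv^{j-3}$ up to a unit, with an extra factor $u$ if $\Pi$ is a branch. So $f$ is a cuspidal edge, a folded Whitney umbrella or a cuspidal double point.

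\emph{There is one such branch, with $(a,b)=(2,1)$.} In the same way it becomes $(u^2,v,u^iv^j)$ with $i$ odd and $j\ge1$, and frontality gives $i\ge3$. On it $\tau=u^{i-3}v^j$ up to a unit, with an extra factor $u^2$ if $\Pi$ is a branch. So $f$ is a folded Whitney umbrella.

In each case $X$ has the required form.
\end{proof}

To prove \eqref{eq:main} we adapt the Jacobian module method of \cite{Mond,FNP,MNO3}. The module used here also counts the umbrellas, and it is flat whether or not the deformations of $f$ are obstructed.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $I=\{a\in\OO_3:a\circ f\in\lambda\delta\,\OO_2\}$. Since $\lambda\delta\,\OO_2$ lies in the conductor, the map $a\mapsto(a\circ f)/\lambda\delta$ gives an exact sequence
\begin{equation}\label{eq:I}
0\to(g)\to I\to\OO_2\to0 .
\end{equation}
By \eqref{eq:piene}, $J(g)$ is contained in $I$ and maps onto $P$. Proposition \ref{prop:sequence} then gives
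\begin{equation}\label{eq:length}
\dim I/J(g)=\dim E(g)+\dim T^1(f)-\dim T^2(f)+\dim\Omega_\ell .
\end{equation}
This number is finite, because $f$ is quasihomogeneous at every point other than the origin.

Define $I_F\subset\OO_4$ in the same way for $F$, and let
\[
L=I_F\big/(\partial G/\partial y_1,\partial G/\partial y_2,\partial G/\partial y_3).
\]
The terms of the sequence \eqref{eq:I} for $F$ have no $t$-torsion, and the outer ones specialise to those for $f$. So $I_F/tI_F=I$ and $L/tL=I/J(g)$. In particular, $L$ is finite over $\CC\{t\}$.

The same sequence shows that $I_F$ has projective dimension at most one, so it has a resolution $0\to\OO_4^{m-1}\to\OO_4^m$. Thus $L$ is the cokernel of an $m\times(m+2)$ matrix, and its support has codimension at least $3$. By (D) it is zero or Cohen--Macaulay of dimension one. In either case it is free over $\CC\{t\}$.

We compute its rank at $t\ne0$. Outside $X_t$, the fibre of $L$ is the Jacobian algebra of $g_t$, which contributes $\mu_\FF(f)$ by \eqref{eq:siersma}. At a point of $X_t$ we apply \eqref{eq:length} to a standard germ, for which $E$, $T^1$ and $T^2$ vanish. These points contribute $\nW$ in total. Hence
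\[
\dim I/J(g)=\mu_\FF(f)+\nW .
\]
Comparing with \eqref{eq:length} and using Theorems \ref{thm:base} and \ref{thm:counts}, we obtain \eqref{eq:main}. The last assertion is Proposition \ref{prop:saito}.
\end{proof}

It follows that $\dim T^1(f)>\mu_\FF(f)$ for every quasihomogeneous $\FF$-finite frontal surface of integral corank two. One might hope to restore the inequality by using the linear span of $\FF(f)$ in place of $\FF^1(f)$. We close with an example which rules this out.

\begin{example}
Let $f(x,y)=(x^2,y^2,z)$ with $z=x^5+x^3y^2+x^2y^3-y^5$. It is frontal, with
\[
2p_1=5x^3+3xy^2+2y^3,\qquad2p_2=2x^3+3x^2y-5y^3 .
\]
From $g=\prod(y_3-z(\pm x,\pm y))$ and \eqref{eq:piene} we find, up to constants,
\[
\delta=xy,\qquad\tau=(x^2+y^2)(x^2-y^2)\,z .
\]
Their product is reduced, so $f$ is $\FF$-finite. The module $\Omega_\ell$ has basis $dx$, $y\,dx$, $dy$, $x\,dy$, and the exact forms span $dx$, $dy$ and $y\,dx+x\,dy$. Thus $\dim T^2(f)=1$. By Theorems \ref{thm:base} and \ref{thm:main}, $B$ is a hypersurface of dimension $\mu_\FF(f)$ in $T^1(f)$.

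A first order deformation extends to second order if and only if the quadratic form
\[
Q(\xi)=\Big(\sum d\dot p_i\wedge d\xi'_i\Big)(0)
\]
vanishes on it. The deformation $z+tx^3$ has $\xi'=0$ and $\dot p=(3x/2,0)$. There is also a solution of \eqref{eq:first} with $\xi'=(y,0)$ and $h=-\frac32xy^3$. The first vector is isotropic for $Q$ and is not orthogonal to the second, so $Q$ has rank at least $2$. Hence $Q$ is proportional to the quadratic part of the equation of $B$.

By the implicit function theorem, every smooth point of the cone $Q=0$ is the velocity of an arc in $B$, and these points span $T^1(f)$. Therefore $\FF(f)$ is not a vector space, and
\[
\dim\frac{\operatorname{span}\FF(f)}{\TA f}=\mu_\FF(f)+1 .
\]
\end{example}

\end{document}
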